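\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb,mathtools,enumitem}

\newtheorem{definition}[equation]{Definition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}^2}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\cc}{\mathsf{c}}
\newcommand{\ez}{\mathbf{e}_3}
\newcommand{\nn}{\mathbf{n}}
\newcommand{\ls}{\lesssim}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sym}{sym}

\begin{document}

\title[A Newtonian fluid and a plate with unrestricted displacement]{Weak solutions for a Newtonian fluid interacting with an undamped plate with unrestricted displacement}
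\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A three-dimensional incompressible Navier--Stokes fluid fills the region between a rigid bottom and a periodic elastic plate which may move in all three directions. The plate is undamped and its energy is of second order, so the energy alone does not keep it embedded. We prove that weak solutions exist until the geometry degenerates, for square integrable fluid data and plate data in the critical space $B^2_{2,1}\times B^0_{2,1}$. For small data they exist for all times.
\end{abstract}

\maketitle

\section{Introduction}

A viscous fluid moves a thin elastic wall tangentially as well as normally. Most of the theory of weak solutions suppresses the tangential motion and lets the wall move in one prescribed direction, see \cite{CDEG,G,MC,LR,ER,MS}, and \cite{BMSS} for strong solutions. The reason is geometric. The bending energy bounds the displacement in $H^2$, and on a surface this just fails to give a Lipschitz bound. A graph remains embedded regardless. For vector displacements, however, every $H^2$-neighbourhood of an embedding contains maps which are not injective. Thus the energy does not guarantee that a fluid domain exists for any positive time.

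Three ways around this obstacle are known. For a beam and a planar fluid, $H^2$ does embed into $C^1$, and weak solutions with unrestricted displacement were constructed by Kampschulte, Schwarzacher and Sperone \cite{KSS}. In three dimensions, \v{C}ani\'c, Gali\'c and Muha \cite{CGM} proved existence under additional assumptions which keep the displacement Lipschitz. The closest result is due to \v{C}ani\'c, Muha and Tawri \cite{CMT}. They consider a periodic channel, add the damping $\gamma(-\Delta)^{1+s}\partial_t\eta$ with $\gamma>0$ and $0<s\le1$ to the plate equation, and obtain weak solutions for a short time. The damping yields a bound in $L^\infty(H^{2+\varepsilon})$, and both $\gamma>0$ and $s>0$ are needed for it. To our knowledge, the existence of weak solutions for a purely elastic plate with three-dimensional displacement has remained open.

The present paper solves this problem in the geometry of \cite{CMT}, without damping or any other regularisation. We also allow a nonlinear membrane energy, continue the solution up to a degeneration of the geometry, and prove global existence for small data.

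We start from the idea behind the compactness theorems of Lengeler and R\r{u}\v{z}i\v{c}ka \cite{LR} and of Eberlein and R\r{u}\v{z}i\v{c}ka \cite{ER}, which has its roots in \cite{CDEG,G}. There the velocity is split into a divergence-free extension of the velocity of the structure and a remainder which does not move the structure, and the two parts are tested separately. We apply this splitting at each dyadic frequency and give the two parts \emph{different weights, depending on the solution}. This turns it into an a priori estimate for the plate in $C^1$. We borrow three further ideas. The transfer of regularity from the fluid to an undamped shell is due to Muha and Schwarzacher \cite{MS}, and Lemma \ref{lem:hidden} is an endpoint version of their estimate in our setting. Estimates for the Navier--Stokes equations which are merely $L^1$ in time go back to \cite{FGT}. The final summation uses frequency envelopes as in \cite{Tao}.

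The next two subsections state the problem and explain the estimate we need. Section \ref{sec:moving} treats the moving domains and the extension operator. Section \ref{sec:main} contains the main result, the compactness argument, the approximation and the passage to the limit. The central estimate is stated there and proved in the Appendix.

\subsection{The elastic energy and statement of the problem}

Let $\T=\R^2/\mathbb Z^2$ and $\Omega=\T\times(0,1)$, with points $x=(y,z)$. A displacement $\eta:\T\to\R^3$ places the plate at $\Phi_\eta(y)=(y,1)+\eta(y)$. We put $\nn_\eta=\partial_1\Phi_\eta\times\partial_2\Phi_\eta$ and write $\Omega_\eta$ for the region between $\{z=0\}$ and the plate. The elastic energy is
\[
 \int_{\T}\tfrac12|\Delta\eta|^2+W(\nabla\eta)\,dy .
\]
Here $W\ge0$ is any smooth function on the open set of those $\nabla\eta\in\R^{3\times2}$ for which $\nabla\Phi_\eta$ has rank two. The choice $W=0$ gives the model of \cite{CMT} with $\gamma=0$. The choice $W=|\nabla\Phi_\eta^T\nabla\Phi_\eta-Id|^2$ gives a frame-indifferent sheet. With all physical constants equal to one and $\mathbf Du=\sym\nabla u$, the system is
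\begin{equation}\label{system}
\begin{aligned}
 \partial_tu+(u\cdot\nabla)u&=\dv(2\mathbf Du-\pi\,Id),\quad \dv u=0&&\text{in }\Omega_{\eta(t)},\\
 \partial_t^2\eta+\Delta^2\eta-\dv W'(\nabla\eta)&=-\big((2\mathbf Du-\pi\,Id)\circ\Phi_\eta\big)\nn_\eta&&\text{on }\T,\\
 u\circ\Phi_\eta&=\partial_t\eta,\quad u|_{z=0}=0&&\text{on }\T,
\end{aligned}
\end{equation}
with $(u,\eta,\partial_t\eta)=(u_0,\eta_0,\eta_1)$ at $t=0$.

\subsection{Formal a priori estimates}

Set
\[
 E(t)=\frac12\int_{\Omega_{\eta(t)}}|u|^2\,dx+\int_{\T}\tfrac12|\partial_t\eta|^2+\tfrac12|\Delta\eta|^2+W(\nabla\eta)\,dy,
\]
and let $E_0$ be the same expression for the data. If a smooth solution is tested with $(u,\partial_t\eta)$, the forces on the interface cancel, and we obtain equality in
\begin{equation}\label{energy}
 E(t)+2\int_0^t\int_{\Omega_{\eta(s)}}|\mathbf Du|^2\,dx\,ds\le E_0 .
\end{equation}
Hence the $L^2$-norms of the dyadic pieces of $\Delta\eta$ are square summable. To bound $\nabla\eta$ we need them to be summable.

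There is a formal reason to expect this. The linear part of the fluid only damps the plate. The convective term and the terms caused by the motion of the domain are quadratic, and products of square summable sequences are summable. But these terms are only $L^1$ in time, so they cannot be absorbed by the dissipation through Young's inequality. When they are large, we therefore reduce the weight of the part of the test function which vanishes on the plate.

\section{Moving domains}\label{sec:moving}

We write $\|\cdot\|$ and $(\cdot,\cdot)$ for the norm and the scalar product of $L^2$, on $\T$ or on $\Omega$, and $\tau_y$ for horizontal translation by $y\in\R^2$. Let $\lambda_j=2^j$, and let $P_j$, $j\ge0$, be the Littlewood--Paley operators in the variable $y$. For $j\ge1$ the symbol of $P_j$ is supported in $\lambda_j/2\le|k|\le2\lambda_j$, and
\begin{equation}\label{LP}
 P_jg=\int_{\R^2}\lambda_j^2\kappa(\lambda_jy)\,\tau_yg\,dy
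\end{equation}
with a real radial Schwartz function $\kappa$. The norm of $B^s_{2,1}(\T)$ is $\sum_j\lambda_j^s\|P_jg\|$. Recall that $H^{s+\varepsilon}\subset B^s_{2,1}\subset H^s$ and $B^2_{2,1}\subset C^1$. We also use the algebras
\[
 \fM=L^\infty(\Omega)\cap W^{1,3}(\Omega),\qquad \fB=L^\infty(\T)\cap H^1(\T),
\]
and the inequality $\|g\|_{\fB}^2\ls\|g\|_{H^{1/2}}\|g\|_{H^{3/2}}$.

Fix an even $\chi\in C_c^\infty(-1,1)$ which equals $1$ near $0$, and let
\[
 \HH\eta(y,z)=\chi(1-z)\sum_{k\in2\pi\mathbb Z^2}\chi\big(|k|(1-z)\big)\,\hat\eta(k)\,e^{ik\cdot y}.
\]
By Plancherel's theorem, $\HH:H^s(\T)\to H^{s+1/2}(\Omega)$ is bounded for $s\ge0$. Since the sum is a mollification of $\eta$ at scale $1-z$, the operator $\HH$ also preserves $W^{1,\infty}$ and $C^1$. The trace of $\nabla\HH\eta$ at $z=1$ is $(\nabla\eta,0)$. Bernstein's inequality and $H^{5/2}(\Omega)\subset W^{2,3}(\Omega)$ give
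\begin{equation}\label{HP}
 \|\nabla\HH P_j\eta\|_{\fM}\ls\lambda_j^2\|P_j\eta\|.
\end{equation}
Maps of $\overline\Omega$ are always understood as maps of $\R^2\times[0,1]$ which differ from the identity by a periodic function.

\begin{definition}
A displacement $\eta\in C^1$ is \emph{admissible} if there is an injective $C^1$-map $\Theta$ of $\overline\Omega$ with positive Jacobian which is the identity at $z=0$ and equals $\Phi_\eta$ at $z=1$.

A smooth map $\Psi^0$ of $\overline\Omega$ which is the identity on $\partial\Omega$ is an \emph{$L$-chart} for $\eta$ if
\[
 \Psi_\eta=\Psi^0+\HH\eta
\]
is $L$-bi-Lipschitz and has positive Jacobian almost everywhere. A \emph{chart on a time interval} is an $L$-chart for all $\eta(t)$, with the same $\Psi^0$ and $L$.
\end{definition}

The set $\Omega_\eta=\Psi_\eta(\Omega)$ is then the region between the bottom and the plate. Neither it nor the trace $\tr_\eta u=(u\circ\Psi_\eta)|_{z=1}$ depends on the chart. A displacement of class $C^1$ which has a chart is admissible. The converse holds locally uniformly.

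\begin{lemma}\label{lem:chart}
If $\eta_0$ is admissible, there are $\Psi^0$, $L$ and $r>0$ such that $\Psi^0$ is an $L$-chart for every $\eta$ with $\|\eta-\eta_0\|_{W^{1,\infty}}\le r$. For $\eta_0=0$ one can take $\Psi^0=id$.
\end{lemma}

\begin{proof}
The map $\Theta$ is bi-Lipschitz, and so are its small Lipschitz perturbations. The function $\Theta-id-\HH\eta_0$ is $C^1$ and vanishes on $\partial\Omega$. Let $\Psi^0-id$ be a close smooth approximation of it, obtained by odd reflection and mollification.
\end{proof}

Given $\eta\in H^2$ with an $L$-chart, we set
\[
 F=\nabla\Psi_\eta,\qquad J=\det F,\qquad K=JF^{-1},\qquad M=JK^{-T}K^{-1}.
\]
The traces at $z=1$ are denoted by the same letters. There $K^T\ez=\nn_\eta$, and $(K\ez,\ez)=1$ because the determinant is a null Lagrangian. The Piola transform $v=K(u\circ\Psi_\eta)$ is divergence-free if and only if $u$ is. It turns the viscous term into
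\[
 \fa_F(v,\psi)=2\int_\Omega J\,\sym\big(\nabla(K^{-1}v)F^{-1}\big):\sym\big(\nabla(K^{-1}\psi)F^{-1}\big)\,dx .
\]
Let $V$ be the space of divergence-free fields in $H^1(\Omega)$ which vanish at $z=0$, and let $V_0=V\cap H^1_0(\Omega)$. In this section constants depend on $\Psi^0$, $L$ and a bound for $\|\eta\|_{H^2}$.

\begin{lemma}\label{lem:mult}
Let $F$ be as above, and let $\tilde F$ be a horizontal translate of another such gradient.
\begin{enumerate}[label=\alph*)]
\item Multiplication by $\cc\in\fM$ is bounded on $H^1(\Omega)$ and on $H^{\pm1/2}(\T)$, with norm $\ls\|\cc\|_\fM$.
\item If $\cc$ is a smooth function on the matrices with positive determinant, then $\|\cc(F)\|_\fM+\|\cc(F)\|_\fB\ls1$ and $\|\cc(F)-\cc(\tilde F)\|_\fM\ls\|F-\tilde F\|_\fM$.
\item As forms on $H^1(\Omega)$, $\|\fa_F\|\ls1$ and $\|\fa_F-\fa_{\tilde F}\|\ls\|F-\tilde F\|_\fM$. Moreover, $\fa_F(v,v)\gtrsim\|v\|_{H^1}^2$ for $v\in V$.
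\end{enumerate}
\end{lemma}

\begin{proof}
On $H^1$, part a) follows from $H^1\subset L^6$. It passes to $H^{1/2}$ by extension and trace, and to $H^{-1/2}$ by duality. The values of $F$ lie in a fixed compact set of invertible matrices, and $F$ is bounded in $W^{1,3}(\Omega)$ and in $H^1(\T)$. So the chain rule gives b), and the upper bounds in c) follow.

The set $\Psi_\eta((0,1)^3)$ is a John domain with constants depending on $L$. Korn's inequality for such domains \cite{DRS} provides a constant skew matrix $S$ with $\|\nabla u-S\|\ls\|\mathbf Du\|$. By Poincar\'e's inequality, $u$ differs from a rigid motion with gradient $S$ by $\ls\|\mathbf Du\|$ in $H^1$. As $u$ vanishes on the bottom, this rigid motion is $\ls\|\mathbf Du\|$ as well. Thus $\|u\|_{H^1}\ls\|\mathbf Du\|$, and a) gives the coercivity.
\end{proof}

\subsection{Time-dependent function spaces}

Let $I=(0,T)$ and $Y^I=L^\infty(I;H^2)\cap W^{1,\infty}(I;L^2)$. Suppose that $\eta\in Y^I$ has a chart near each point of $\overline I$. Spaces such as $L^p(I;H^1(\Omega_{\eta(t)}))$ are then defined by composition with $\Psi_\eta$. In the interior, $(t,x)\mapsto(t,\Psi_{\eta(t)}(x))$ is locally bi-Lipschitz, so that
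\begin{equation}\label{chain}
 (\partial_t\varphi)\circ\Psi_\eta=\partial_t\hat\varphi-\nabla\hat\varphi\,F^{-1}\partial_t\Psi_\eta,\qquad\hat\varphi=\varphi\circ\Psi_\eta .
\end{equation}
Here $\partial_t\Psi_\eta=\HH\partial_t\eta\in L^\infty(I;L^3)$. For $\varphi\in L^\infty(I;H^1)$, the conditions $\partial_t\varphi\in L^2(I;L^{6/5})$ and $\partial_t\hat\varphi\in L^2(I;L^{6/5})$ are therefore equivalent.

\begin{lemma}\label{lem:Kt}
Let $\eta\in Y^I$ have a chart on $I$, and let $b=\partial_t\eta\in L^2(I;H^{1/2})$. Then, on $\T$,
\begin{gather*}
 \|\partial_tK\|_{H^{-1/2}}\ls\|b\|_{H^{1/2}},\qquad|\langle\partial_tK,g\rangle|\ls\|b\|\,\|g\|_\fB,\\
 \|P_j(\partial_tK^Tg)\|\ls\|g\|_\fB\sum_k\min\{\lambda_j,\lambda_k\}\|P_kb\| .
\end{gather*}
Moreover, $\|F(t)-F(s)\|_{L^3(\Omega)}+\|K(t)-K(s)\|_{L^2(\T)}\ls|t-s|^{1/2}\|\eta\|_{Y^I}$.
\end{lemma}

\begin{proof}
On $\T$, the entries of $\partial_tK$ are sums of products of an entry of $F$ and an entry of $\nabla b$. This gives the first two bounds. For the third, test with $P_j\xi$ and note that $\|P_j\xi\|_\fB\ls\lambda_j\|\xi\|$. Estimate $\nabla P_kb$ in $L^2$ if $k\le j$ and in $H^{-1}$ if $k>j$. Finally, interpolation between $L^2$ and $H^2$ gives $\|\eta(t)-\eta(s)\|_{H^1}\ls|t-s|^{1/2}\|\eta\|_{Y^I}$.
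\end{proof}

\subsection{Divergence-free extension operator}

\begin{lemma}\label{lem:ext}
There is a bounded linear operator $\EE:H^{1/2}(\T)\to V$ which commutes with horizontal translations and satisfies $\EE g|_{z=1}=g-(g,\ez)\ez$ as well as
\[
 \|\EE g\|\ls\|g\|_{H^{-1/2}},\qquad\|\EE g\|_{L^3}\ls\|g\| .
\]
Its adjoint $\EE^*$ maps $L^2(\Omega)$ to $H^{1/2}$ and $H^1(\Omega)$ to $H^{3/2}$.
\end{lemma}

\begin{proof}
Write $g=(g^h,g^3)$ with $g^h$ horizontal. For $k\ne0$ put
\[
 \phi_k(z)=\chi\big(|k|(1-z)\big)\Big((z-1)\,\widehat{g^h}(k)+\frac{ik}{|k|^2}\,\widehat{g^3}(k)\Big),
\]
and let $\EE g=\chi(1-z)(\widehat{g^h}(0),0)+\sum_{k\ne0}(\phi_k',-ik\cdot\phi_k)e^{ik\cdot y}$. This field is divergence-free and has the stated traces. The $m$-th derivative of $\phi_k$ is $\ls|k|^{m-1}|\hat g(k)|$ and is supported in a layer of width $|k|^{-1}$. This gives the bounds in $L^2$ and $H^1$, and interpolation gives the bound in $H^{1/2}(\Omega)\subset L^3$. The last claim holds because $\EE^*$ commutes with $\nabla_y$.
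\end{proof}

To respect the conservation of volume we set $\xi^\natural=\xi-(K\xi,\ez)\ez$; compare the corrector in \cite{MS}. Then $(K\xi^\natural,\ez)=0$, and $\EE(K\xi^\natural)$ is the Piola transform of a divergence-free extension of $\xi^\natural$.

\section{Main result}\label{sec:main}

We call $(u_0,\eta_0,\eta_1)$ \emph{admissible data} if $\eta_0\in B^2_{2,1}$ is admissible, $\eta_1\in B^0_{2,1}$, $u_0\in L^2(\Omega_{\eta_0})$, and
\begin{equation}\label{compat}
 \int_{\Omega_{\eta_0}}u_0\cdot\nabla\phi\,dx=\int_{\T}\eta_1\cdot\nn_{\eta_0}\,\phi\circ\Phi_{\eta_0}\,dy\qquad\text{for all }\phi\in C^1(\overline{\Omega_{\eta_0}}).
\end{equation}
The space $T^I_\eta$ of test functions consists of all pairs $(\xi,\varphi)$ which vanish near $t=T$ and satisfy
\[
 \xi\in L^\infty(I;H^2)\cap H^1(I;L^2),\quad\varphi\in L^\infty(I;H^1(\Omega_{\eta(t)})),\quad\partial_t\varphi\in L^2(I;L^{6/5}(\Omega_{\eta(t)})),
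\]
together with $\dv\varphi=0$, $\varphi|_{z=0}=0$ and $\tr_\eta\varphi=\xi$.

\begin{definition}[weak solution]
A pair $(\eta,u)$ is a \emph{weak solution} of \eqref{system} on $I$ if the following holds. The displacement $\eta\in Y^I$ has a chart near each point of $\overline I$, and $\eta(0)=\eta_0$. The velocity lies in $L^\infty(I;L^2(\Omega_{\eta(t)}))\cap L^2(I;H^1(\Omega_{\eta(t)}))$, with $\dv u=0$, $u|_{z=0}=0$ and $\tr_\eta u=\partial_t\eta$. For all $(\xi,\varphi)\in T^I_\eta$,
\begin{equation}\label{weak}
\begin{aligned}
 &\int_I\int_{\Omega_{\eta(t)}}-u\cdot\partial_t\varphi-u\cdot(u\cdot\nabla)\varphi+2\,\mathbf Du:\mathbf D\varphi\,dx\,dt\\
 &\quad+\int_I-(\partial_t\eta,\partial_t\xi)+(\Delta\eta,\Delta\xi)+(W'(\nabla\eta),\nabla\xi)\,dt
 =\int_{\Omega_{\eta_0}}u_0\cdot\varphi(0)\,dx+(\eta_1,\xi(0)).
\end{aligned}
\end{equation}
\end{definition}

\begin{theorem}\label{thm:main}
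For all admissible data there are $T^*\in(0,\infty]$ and a pair $(\eta,u)$ which is a weak solution on $(0,T)$ for every $T<T^*$. It satisfies \eqref{energy} for almost all $t$, and
\[
 \eta\in C([0,T^*);B^2_{2,1})\cap L^2_{loc}([0,T^*);H^{5/2}),\qquad\partial_t\eta\in L^\infty_{loc}([0,T^*);B^0_{2,1}).
\]
In particular, the plate is an embedded $C^1$-surface at every time $t<T^*$.

If $T^*<\infty$, the geometry degenerates: $\eta$ has no chart on any interval $(t_0,T^*)$. If $W(0)=0$ and $\|u_0\|_{L^2}+\|\eta_0\|_{B^2_{2,1}}+\|\eta_1\|_{B^0_{2,1}}$ is sufficiently small, then $T^*=\infty$.
\end{theorem}

The regularity does not depend on the construction.

\begin{theorem}\label{thm:reg}
Every weak solution on $(0,T)$ satisfies $\eta\in C((0,T];B^2_{2,1})\cap L^2(0,T;H^{5/2})$ and $\partial_t\eta\in L^\infty_{loc}((0,T];B^0_{2,1})$. For admissible data this holds with $[0,T]$ in place of $(0,T]$.
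\end{theorem}

\begin{remark}
By Lemma \ref{lem:chart}, if $T^*<\infty$ then $\eta(t)$ has no admissible limit in $C^1$ as $t\to T^*$. The theorem covers $\eta_0\in H^{2+\varepsilon}$ and $\eta_1\in H^\varepsilon$ for every $\varepsilon>0$. Compared with the damped case \cite{CMT}, where $\eta_0\in H^{2+s}$ and $\eta_1\in L^2$, we assume less of $\eta_0$ and slightly more of $\eta_1$. We make no existence claim for plate data of merely finite energy.
\end{remark}

\subsection{The transformed problem}

From now on $I=(0,T)$ with $T\le1$, unless stated otherwise, and $\Psi^0$ is an $L$-chart on $I$. By continuity it is one on $\overline I$. Put
\[
 b=\partial_t\eta,\qquad\hat u=u\circ\Psi_\eta,\qquad v=K\hat u,\qquad w=v-\EE(Kb).
\]
The constraints on $u$ say precisely that $w\in V_0$ and $(Kb,\ez)=0$. Define
\begin{gather*}
 \langle f,\psi\rangle=\fa_F(v,\psi)+(f_2,\psi),\\
 f_2=K^{-T}\big(\nabla\hat u\,K(\hat u-\HH b)-\partial_tJ\,\hat u\big)-J(\partial_tK^{-1})^T\hat u .
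\end{gather*}
The field $K(\hat u-\HH b)$ vanishes on $\partial\Omega$ and has divergence $-\partial_tJ$. By \eqref{chain} and an integration by parts, the first line of \eqref{weak} is therefore $\int_I-(Mv,\partial_t\psi)+\langle f,\psi\rangle\,dt$ with $\psi=K\hat\varphi$. The same integration by parts gives
\begin{equation}\label{skew}
 (f_2,v)=-\tfrac12(\partial_tM\,v,v).
\end{equation}

We treat weak solutions and their approximations together. Let $(\WW,\PP)$ be either $(V_0,H^2)$ or $(\WW_n,\PP_n)$. Here $\WW_n$ is the sum of the first $n$ eigenspaces of the Stokes operator on $V_0$, and $\PP_n$ consists of the $\R^3$-valued trigonometric polynomials with frequencies $|k|\le n$. All these spaces are invariant under $\tau_y$, and hence under $P_j$.

\begin{definition}\label{def:trans}
Let $\eta\in Y^I$ with $\eta(0)=\eta_0$ have the chart $\Psi^0$, and let $v\in L^\infty(I;L^2)\cap L^2(I;V)$. The pair is a \emph{$(\WW,\PP)$-solution} with data $(v_0,\eta_0,\eta_1)$ if $\eta(t)\in\PP$, $v|_{z=1}=Kb$, $w(t)\in\WW$, and
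\begin{gather}
 \frac d{dt}(Mv,\psi)+\langle f,\psi\rangle=0,\label{fluid}\\
 \begin{aligned}
 \frac d{dt}\big[(b,\xi^\natural)+(Mv,\EE(K\xi^\natural))\big]&=(b,\partial_t\xi^\natural)+(Mv,\partial_t\EE(K\xi^\natural))-\langle f,\EE(K\xi^\natural)\rangle\\
 &\quad-(\Delta\eta,\Delta\xi)-(W'(\nabla\eta),\nabla\xi)
 \end{aligned}\label{coupled}
\end{gather}
for all $\psi\in\WW$ and $\xi\in\PP$. The initial values of the differentiated quantities are those given by $v=v_0$ and $b=\eta_1$.
\end{definition}

For almost every $t_1$, such a solution is also one on $(t_1,T)$ with data $(v,\eta,b)(t_1)$. We set
\begin{align*}
 \Pi&=\EE^*(Mv)-p_0\ez,&p_0&=(b,\ez)+(Mv,\EE(K\ez)),\\
 \sigma&=\EE^*f+p_1\ez,&p_1&=(Mv,\EE(\partial_tK\ez))-\langle f,\EE(K\ez)\rangle .
\end{align*}
After inserting the definition of $\xi^\natural$, equation \eqref{coupled} becomes
\begin{equation}\label{plate}
 \partial_t(b+K^T\Pi)+\Delta^2\eta=G:=\partial_tK^T\,\Pi-K^T\sigma+\dv W'(\nabla\eta),
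\end{equation}
tested with $\xi\in\PP$. Let
\begin{gather*}
 N=\|\eta\|_{Y^I}+\|v\|_{L^\infty(I;L^2)}+\|v\|_{L^2(I;H^1)}+\|v_0\|+\|\eta_1\|,\\
 \DD_0(t)=\|v(t)\|_{H^1},\qquad q=N+(N\DD_0)^{1/2},\qquad|g|_j=\lambda_j^{-1/2}\|g\|_{H^{1/2}}+\lambda_j^{1/2}\|g\|_{H^{-1/2}} .
\end{gather*}
Note that $\|q\|_{L^4(I)}\ls N$ and $\|b\|_{H^{1/2}}+\|w\|_{H^1}\ls\DD_0$. \emph{Implicit constants now depend only on $\Psi^0$, $L$, $W$ and an upper bound for $N$.} In particular they do not depend on $T$ or $n$. Since $\nabla\eta$ stays in a compact subset of the domain of $W$, Moser's composition estimate \cite{RS} gives
\begin{equation}\label{moser}
 \|\dv W'(\nabla\eta)\|_{H^s}\ls\|\eta\|_{H^{s+2}},\qquad s\in\{0,\tfrac12\}.
\end{equation}

\begin{lemma}\label{lem:forces}
We have $\|\Pi\|_{H^{1/2}}\ls N$, $\|\Pi\|_{H^{3/2}}\ls\DD_0$ and $\|\Pi\|_\fB+\|K^T\Pi\|_{H^1}\ls q$, as well as
\begin{equation}\label{crude}
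 \|f_2\|_{L^{6/5}}\ls\DD_0^{3/2},\quad\|f_2\|_{L^{3/2}}\ls\DD_0^2,\quad|\langle\sigma,g\rangle|\ls\DD_0\|g\|_{H^{1/2}}+\DD_0^2\|g\| .
\end{equation}
There are measurable functions $\nu_j(t)\ge0$, $j\ge1$, with $\sum_j\nu_j\ls\DD_0^2$ such that
\begin{align}
 |(f_2,\psi)|&\ls\nu_j\big(\lambda_j^{-1/2}\|\psi\|_{H^1}+\lambda_j^{1/2}\|\psi\|\big),\label{f2}\\
 |\langle\sigma,g\rangle|&\ls(\lambda_j^{1/2}\DD_0+\nu_j)\,|g|_j,\label{sigma}\\
 \|P_jG\|&\ls\lambda_jq+\lambda_j^{1/2}\DD_0+\nu_j.\label{PG}
\end{align}
\end{lemma}

\begin{proof}
The bounds for $\Pi$ follow from Lemmas \ref{lem:mult} and \ref{lem:ext}. Pointwise,
\[
 |f_2|\ls(|\nabla\hat u|+|\nabla\HH b|)(|\hat u|+|\HH b|).
\]
The first factor is $\ls\DD_0$ in $L^2$. The second is $\ls\DD_0^{1/2}$ in $L^3$, and $\ls\DD_0$ in the Lorentz space $L^{6,2}\supset H^1$. H\"older's inequality for Lorentz spaces gives $\|f_2\|_{L^{3/2,1}}\ls\DD_0^2$; see \cite{Tar} for these facts. Consequently $|p_1|\ls\DD_0+\DD_0^2$, and \eqref{crude} follows. Set
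\[
 \nu_j=\lambda_j^{-1/2}\DD_0^2+\inf_{f_2=f'+f''}\big(\lambda_j^{1/2}\|f'\|_{L^{6/5}}+\lambda_j^{-1/2}\|f''\|\big).
\]
The bound for $\sum_j\nu_j$ is the real interpolation identity $(L^{6/5},L^2)_{1/2,1}=L^{3/2,1}$. Now \eqref{f2} is immediate, and \eqref{sigma} follows with $\psi=\EE g$. For \eqref{PG}, test $G$ with $P_j\xi$ and use $|KP_j\xi|_j\ls\|\xi\|$, the second bound of Lemma \ref{lem:Kt}, and \eqref{moser}.
\end{proof}

\begin{lemma}\label{lem:equiv}
Weak solutions with the chart $\Psi^0$ are the same as $(V_0,H^2)$-solutions.
\end{lemma}

\begin{proof}
Equations \eqref{fluid} and \eqref{coupled} are \eqref{weak} for the pairs $(0,\psi)$ and $(\xi^\natural,\EE(K\xi^\natural))$, multiplied by a function of time and transformed to the moving domain. These are test functions, by Lemma \ref{lem:Kt} and $\partial_tF\in L^2(I\times\Omega)$.

Conversely, let $(\xi,\varphi)\in T^I_\eta$. Then $(K\xi,\ez)=0$, and $\psi=K\hat\varphi-\EE(K\xi)$ lies in $L^\infty(I;V_0)\cap H^1(I;L^{6/5})$. We have $Mv\in L^2(I;L^6)$, $f\in L^1(I;V^*)$ and $G\in L^1(I;H^{-2})$. After mollification in time we may thus test \eqref{fluid} with $\psi$ and \eqref{plate} with $\xi$. The terms with $p_0$ and $p_1$ drop out, and the sum is \eqref{weak}.
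\end{proof}

\subsection{Compactness}

\begin{lemma}\label{lem:hidden}
Every $(\WW,\PP)$-solution has $\eta\in L^2(I;H^{5/2})$. With
\[
 \DD=\DD_0+\|\eta\|_{H^{5/2}},\qquad\delta=\|\DD\|_{L^2(I)},
\]
we have $\delta\ls\|\DD_0\|_{L^2(I)}+T^{1/4}N$.
\end{lemma}

\begin{proof}
For $j\ge1$ test \eqref{plate} with $P_j^2\eta$. The terms at $t=0$ and $t=T$ are $\ls\lambda_j^{-2}N^2$. With norms in $L^2(I\times\T)$, Lemma \ref{lem:forces} gives
\[
 \|\Delta P_j\eta\|^2\ls\|P_jb\|^2+\lambda_j^{-2}N^2+\lambda_j^{-1}N\big(\|P_jb\|+\|\Delta P_j\eta\|\big).
\]
Hence $\lambda_j\|\Delta P_j\eta\|^2\ls\lambda_j\|P_jb\|^2+\lambda_j^{-1}N^2$. We sum this over $\lambda_j>T^{-1/2}$. For the remaining $j$ we use $\lambda_j^5\|P_j\eta\|^2\ls\lambda_jTN^2$.
\end{proof}

For $s<t$ in $I$ we write $h=t-s$, $[g]=g(t)-g(s)$ and
\[
 \DD_{s,t}^2=\DD(s)^2+\DD(t)^2+\frac1h\int_s^t\DD^2,\qquad\text{so that}\quad\int_h^T\DD_{t-h,t}^2\,dt\le3\delta^2 .
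\]
The next lemma is a quantitative counterpart of the compactness results in \cite{LR,ER}. Time increments are also estimated in \cite{CDEG,G,CMT}, but the precise exponents below are needed in the Appendix.

\begin{lemma}\label{lem:incr}
Every $(\WW,\PP)$-solution satisfies, for $s<t$ outside a null set,
\[
 \|[v]\|+\|[\Pi]\|_{H^{1/2}}\ls h^{1/2}\DD_{s,t}+h^{2/3}\DD_{s,t}^{5/3}.
\]
In particular, $\|v(\cdot+h)-v\|_{L^2(0,T-h;L^2)}\ls h^{2/5}$.
\end{lemma}

\begin{proof}
Write $d=\DD_{s,t}$. For a parameter $k_0\ge1$, let $\xi$ be the image of $[b]$ under the Fourier multiplier $\min\{1,k_0(1+|k|^2)^{-1/2}\}$. Then
\[
 \|\xi\|^2,\ \|[b]\|_{H^{-1/2}}^2,\ k_0\|\xi-[b]\|_{H^{-1/2}}^2\ \le\ ([b],\xi),\qquad\|\xi\|_{H^{3/2}}\ls k_0d .
\]
Put $Z^2=\|[v]\|^2+([b],\xi)+hd^2$. By Lemma \ref{lem:Kt} and Sobolev's embeddings,
\begin{equation}\label{geom}
 \|[M]v(s)\|+\|[K]b(s)\|_{H^{-1/2}}+\|[K]^T\Pi(s)\|+\|[K]\|\,\|v(s)\|\ls h^{1/2}d .
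\end{equation}
Hence $\|[w]\|+\|[\Pi]\|_{H^{1/2}}\ls Z$. Also, $g=K(t)\xi-[Kb]$ satisfies $\|g\|_{H^{-1/2}}\ls k_0^{-1/2}Z+h^{1/2}d$. These constants do not depend on $k_0$.

Integrate \eqref{fluid} and \eqref{plate} over $(s,t)$, with the fixed test functions $[w]$ and $\xi$. Lemma \ref{lem:hidden} allows us to use $\xi\in H^{3/2}$. Since $([Kb],\ez)=0$, we have $([Mv],[w])+([\Pi],[Kb])=([Mv],[v])$. Therefore
\[
 ([b],\xi)+([Mv],[v])+([\Pi],g)+([K]^T\Pi(s),\xi)=\int_s^t\langle G-\Delta^2\eta,\xi\rangle-\langle f,[w]\rangle .
\]
By \eqref{geom}, for a large fixed $k_0$ the left-hand side is at least $cZ^2-Chd^2$. By \eqref{crude}, \eqref{moser} and Lemma \ref{lem:Kt}, the right-hand side is
\[
 \ls hd^2\big(1+\|\xi\|+\|[w]\|_{L^3}\big)\ls hd^2\big(1+(Zd)^{1/2}\big).
\]
Thus $Z\ls h^{1/2}d+h^{2/3}d^{5/3}$. The last claim follows from $\|[v]\|\ls1$ and $\min\{1,h^{2/3}d^{5/3}\}\le h^{2/5}d$.
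\end{proof}

\subsection{The critical estimate}

We measure the dyadic pieces of the plate and of its data by
\begin{gather*}
 z_j(t)=\|P_jb(t)\|+\lambda_j^2\|P_j\eta(t)\|,\qquad a_j=\|P_j\eta_1\|+\lambda_j^2\|P_j\eta_0\|,\\
 A_j=\|z_j\|_{L^\infty(I)}+\lambda_j^{1/2}\|z_j\|_{L^2(I)} .
\end{gather*}

\begin{proposition}\label{prop:key}
There is $\delta_0>0$, depending only on $\Psi^0$, $L$, $W$ and a bound for $N$, with the following property. If a $(\WW,\PP)$-solution has $\delta\le\delta_0$ and $a:=\sum_ja_j<\infty$, then
\[
 \sum_jA_j\ls a+N,\qquad\sum_{j\ge i}A_j\ls\sum_{j\ge i}a_j+2^{-i/2}N+\delta(1+a)\quad\text{for all }i\ge1 .
\]
\end{proposition}

The proof is given in the Appendix. Since each $P_j\eta$ is continuous in time, $\sum_jA_j<\infty$ implies $\eta\in C(\overline I;B^2_{2,1})$ and $b\in L^\infty(I;B^0_{2,1})$.

\begin{proof}[Proof of Theorem \ref{thm:reg}]
Lemmas \ref{lem:equiv} and \ref{lem:hidden} apply near each $t\in[0,T]$, and $\delta\le\delta_0$ on a small enough neighbourhood of $t$. If $t>0$, restart the solution in this neighbourhood at a time $t_1<t$ with $\DD(t_1)<\infty$. Then $a\ls\DD(t_1)$, and Proposition \ref{prop:key} applies. For admissible data it also applies from $t=0$.
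\end{proof}

\subsection{The approximate problem}

Fix admissible data, and take $\Psi^0$, $L$ and $r$ from Lemma \ref{lem:chart}. Write $K_0$ and $M_0$ for the coefficients of $\eta_0$, and $v_0$ for the Piola transform of $u_0$. By \eqref{compat}, $(K_0\eta_1,\ez)=0$, and $w_0=v_0-\EE(K_0\eta_1)$ is orthogonal to all gradients. So $w_0$ lies in the $L^2$-closure of $V_0$.

Let $\eta_0^n$, $\tilde\eta_1^n$ and $w_0^n$ be the $L^2$-projections of $\eta_0$, $\eta_1$ and $w_0$ onto $\PP_n$, $\PP_n$ and $\WW_n$. Using the coefficients of $\eta_0^n$, put $\eta_1^n=(\tilde\eta_1^n)^\natural$ and $v_0^n=w_0^n+\EE(K\eta_1^n)$. Then
\[
 (v_0^n,\eta_0^n,\eta_1^n)\to(v_0,\eta_0,\eta_1)\quad\text{in }L^2\times B^2_{2,1}\times B^0_{2,1}.
\]
The initial energies converge to $E_0$, and $a_j^n\le a_j$ for $j\ge1$.

\begin{lemma}\label{lem:galerkin}
There is $T>0$ such that for all large $n$ a $(\WW_n,\PP_n)$-solution $(\eta_n,v_n)$ with these data exists on $(0,T)$. It satisfies \eqref{energy}, $\|\eta_n(t)-\eta_0\|_{W^{1,\infty}}\le r$ and $\delta\le\delta_0$, and $N$ is bounded independently of $n$.
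\end{lemma}

\begin{proof}
Take as unknowns $\eta\in\PP_n$, $w\in\WW_n$, and $b^\circ\in\PP_n$ with $(b^\circ,\ez)=0$. Set $\partial_t\eta=b=(b^\circ)^\natural$ and $v=w+\EE(Kb)$. For $\xi=\ez$, equation \eqref{coupled} is trivial. The map $(w,b^\circ)\mapsto(v,b)$ is injective, so the remaining equations form a system of ordinary differential equations with a positive definite mass matrix. Its coefficients are smooth as long as $\Psi^0$ is a chart. Testing with $w$ and $b^\circ$ and using \eqref{skew}, we obtain equality in \eqref{energy}. The solution therefore exists on $[0,T_n]$, where $T_n$ is the smaller of $1$ and the first time at which $\|\eta_n-\eta_0\|_{W^{1,\infty}}=r$. On this interval $N$ is uniformly bounded, by Lemma \ref{lem:mult} c).

It suffices to prove the following claim. If $n\to\infty$ along a subsequence and $0<t_n\le T_n$ with $t_n\to0$, then the value $\delta_n$ of $\delta$ on $(0,t_n)$ tends to zero, and $\eta_n(t_n)\to\eta_0$ in $B^2_{2,1}$. Indeed, if the lemma failed for every $T=1/i$, with indices $n_i\to\infty$, then the times $\min\{T_{n_i},1/i\}$ would contradict the claim.

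Clearly $\eta_n(t_n)\rightharpoonup\eta_0$ in $H^2$. The coefficients at time $t_n$ are uniformly bounded and converge to those of $\eta_0$ in $L^p$ for $p<\infty$. Let $(v_*,b_*)$ be a weak $L^2$-limit point of $(v_n,b_n)(t_n)$. For fixed test functions, the time derivatives in \eqref{fluid} and \eqref{coupled} are bounded in $L^{4/3}(0,t_n)$, by \eqref{crude} and Lemma \ref{lem:Kt}. Hence
\[
 \big(M_0(v_*-v_0),\psi+\EE(K_0\xi^\natural)\big)+(b_*-\eta_1,\xi^\natural)=0
\]
for all $\psi\in\bigcup_m\WW_m$ and $\xi\in\bigcup_m\PP_m$. By density in $L^2$ we may take $\xi=\xi^\natural=b_*-\eta_1$ and $\psi=v_*-v_0-\EE(K_0\xi)$. This gives $(v_*,b_*)=(v_0,\eta_1)$. By lower semicontinuity, $\liminf E_n(t_n)\ge E_0$. So the dissipation on $(0,t_n)$ tends to zero, and $\delta_n\to0$ by Lemma \ref{lem:hidden}.

Now Proposition \ref{prop:key} yields
\[
 \limsup_{n\to\infty}\sum_{j\ge i}\lambda_j^2\|P_j\eta_n(t_n)\|\ls\sum_{j\ge i}a_j+2^{-i/2}.
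\]
Since $P_j\eta_n(t_n)\to P_j\eta_0$ for each $j$, the claim follows.
\end{proof}

\subsection{Limiting process}

\begin{proof}[Proof of Theorem \ref{thm:main}]
\emph{Local existence.} Consider the solutions of Lemma \ref{lem:galerkin}. Along a subsequence they converge weakly-$*$ in the energy spaces, and $\eta_n\to\eta$ in $C(\overline I;H^s)$ for $s<2$. Thus $\Psi^0$ is an $L$-chart for $\eta$. By Lemma \ref{lem:hidden} and interpolation, $\eta_n\to\eta$ in $L^2(I;H^{9/4})$. So $F_n\to F$ in $L^2(I;\fM)$, by \eqref{HP}.

A bounded set in $L^2(I;H^1)$ with uniformly small time increments in $L^2(I;L^2)$ is relatively compact in $L^2(I;L^2)$, see \cite{Si}. By Lemma \ref{lem:incr}, therefore, $v_n\to v$ in $L^2(I\times\Omega)$. By interpolation and the trace theorem, $\hat u_n$ and $\HH b_n$ converge strongly in $L^2(I;H^{3/4})\subset L^2(I;L^4)$. Their gradients converge weakly in $L^2$.

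For a fixed trigonometric polynomial $\xi$, the fields $\EE(K_n\xi^\natural)$ are bounded in $L^\infty(I;H^1)$ and converge in $L^2(I;H^1)$. Their time derivatives, and those of $\xi^\natural$, converge weakly in $L^2$. Every term in \eqref{fluid} and \eqref{coupled} is thus a pairing of a weakly and a strongly convergent sequence. By density, the limit is a $(V_0,H^2)$-solution, and by Lemma \ref{lem:equiv} it is a weak solution. Lower semicontinuity gives \eqref{energy}.

\emph{Continuation.} By Zorn's lemma, this solution has an extension to an interval $[0,T^*)$ which is maximal among the extensions satisfying \eqref{energy}. Theorem \ref{thm:reg} gives the stated regularity.

Suppose that $T^*<\infty$ and that there is a chart on $(t_0,T^*)$. By \eqref{energy}, $N$ is finite near $T^*$. By Lemma \ref{lem:hidden} we can restart at a time $t_1$ with $\DD(t_1)<\infty$ and $\delta\le\delta_0$ on $(t_1,T^*)$. Proposition \ref{prop:key} shows that $\eta(t)$ has a limit in $B^2_{2,1}$ as $t\to T^*$. This limit has a chart, so it is admissible.

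Choose times tending to $T^*$, outside the exceptional null sets, along which $(v,b)$ converges weakly in $L^2$ to some $(v_*,b_*)$. Then $\|P_jb_*\|\le A_j$, and \eqref{compat} passes to the limit. So we obtain admissible data at $T^*$, and \eqref{energy} holds for them by lower semicontinuity. Start a new solution from these data. The chart remains valid for a short time, with a larger $L$, and the differentiated quantities in \eqref{fluid} and \eqref{coupled} are continuous across $T^*$. By Lemma \ref{lem:equiv} and a partition of unity in time, the two pieces form a weak solution. It satisfies \eqref{energy}, which contradicts maximality.

\emph{Small data.} Let $W(0)=0$, and let $\varepsilon$ be the sum of the norms of the data. Since $W\ge0$, we have $E_0\ls\varepsilon^2$. The volume $1+(\eta\cdot\ez,\nn_\eta\cdot\ez)$ of $\Omega_\eta$ is constant, and $\nn_\eta\cdot\ez$ has mean one. Together with \eqref{energy}, this bounds the mean of $\eta\cdot\ez$ by $C\varepsilon$. If $y_0(t)$ denotes the mean of the horizontal part of $\eta(t)$, we obtain for all $t<T^*$
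\[
 \|\eta(t)-(y_0(t),0)\|_{H^2}\ls\varepsilon,\qquad\operatorname{Lip}y_0\ls\varepsilon .
\]
The relabelling $\eta\mapsto\eta(\cdot+y')+(y',0)$ with $y'\in\R^2$ shifts $y_0$ by $y'$. It preserves admissibility, as one sees by composing $\Theta$ with $(y,z)\mapsto(y+zy',z)$. Since $\eta$ is continuous with values in $C^1$, Lemma \ref{lem:chart} shows that the relabelled pair is again a weak solution.

Fix $c_0>0$ such that $id$ is a $2$-chart whenever $\|\eta\|_{W^{1,\infty}}\le2c_0$. Let $T'\le T^*$ be maximal with $\|\nabla\eta\|_{L^\infty}\le c_0$ on $[0,T')$, and let $t<T'$. If $t\le1$, Proposition \ref{prop:key} on $(0,t)$ gives $\|\nabla\eta(t)\|_{L^\infty}\ls\varepsilon$. If $t>1$, relabel so that $y_0(t)=0$. Then $id$ is a $2$-chart on $(t-1,t)$, and for almost all such $t$ we have $N+\delta\ls\varepsilon$ there. Restart at a time $t_1\in(t-1,t)$ with $\DD(t_1)\ls\varepsilon$. Again $\|\nabla\eta(t)\|_{L^\infty}\ls\varepsilon$, with a constant independent of $t$.

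For small $\varepsilon$, continuity now gives $T'=T^*$. If $T^*$ were finite, a relabelled solution would have a chart up to $T^*$ and could be continued. Hence $T^*=\infty$.
\end{proof}

\section{Appendix}

\begin{proof}[Proof of Proposition \ref{prop:key}]
Note first that $A_k\ls N+\delta\ls1$ for all $k$. Fix $j\ge1$ with $A_j>0$, and write $\lambda=\lambda_j$, $\mu=\lambda^2$, $\nu=\nu_j$ and $A=A_j$. Put
\[
 \tilde A=\lambda^{-1/6}+\sum_k2^{-|j-k|/6}A_k,\qquad\gamma=a_j+\lambda^{-1/2}N+\|\nu\|_{L^1(I)}+\delta\tilde A .
\]
Steps 1--5 prove that
\begin{equation}\label{goal}
 A\ls\gamma .
\end{equation}
We write $O_1$ for any function of time whose $L^1(I)$-norm is $\ls A\gamma$. A prime denotes a time derivative, except in $W'$.

\medskip\noindent\emph{Step 1: Averages and commutators.}
Let $\rho(t)=\mu e^{-\mu t}$. For a field $g$, a coefficient $\cc$ and a scalar function $\phi\ge0$, set
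\begin{gather*}
 Qg(t)=\int_0^t\rho(t-s)P_jg(s)\,ds,\qquad\bar\cc(t)=e^{-\mu t}\cc(0)+\int_0^t\rho(t-s)\cc(s)\,ds,\\
 \phi^*(t)=\mu\int_0^te^{-\mu(t-s)/4}\phi(s)\,ds .
\end{gather*}
Then $(Qg)'=\mu(P_jg-Qg)$, $\bar\cc'=\mu(\cc-\bar\cc)$ and $(\phi^*)'\le\mu\phi$. The map $\phi\mapsto\phi^*$ has norm at most $4$ on every $L^p(I)$. We define $\bar\eta$ and the form $\bar\fa$ in the same way as $\bar\cc$. Being averages with respect to a probability measure, $\bar M$ and $\bar\fa$ are uniformly bounded and coercive. Put
\[
 m(t)=\lambda^{-1}+e^{-\mu t}+\sum_k\min\{1,\lambda_k/\lambda\}\,z_k(t).
\]
Since $\lambda_k^{1/p}\|z_k\|_{L^p}\le A_k$ for $p\ge2$, we have
\begin{equation}\label{m}
 \lambda^{1/2}\|m\|_{L^2(I)}+\lambda^{1/6}\|m\|_{L^6(I)}\ls\tilde A .
\end{equation}
Apply \eqref{HP} directly to the pieces $P_k\eta$ with $k>j$, and to the derivatives in $y$ and $t$ of the pieces with $k\le j$. As $\Psi^0$ is smooth, this gives
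\[
 \|F(s')-\tau_yF(s)\|_\fM\ls m(s')+(1+\lambda|y|)\,m(s)+\mu\Big|\int_s^{s'}m\Big| .
\]
We average over $s'\le t$ and use $\mu\int_s^tm\le e^{\mu(t-s)/4}m^*(t)$. The point $s'=0$ contributes $\ls e^{-\mu t}\le m(s)$. By Lemma \ref{lem:mult}, for $s\le t$ and every smooth function $\cc$ of $F$,
\begin{equation}\label{omega}
\begin{gathered}
 \|\bar\cc(t)-\tau_y\cc(s)\|_\fM+\|\bar\fa(t)-\fa_{\tau_yF(s)}\|\ls(1+\lambda|y|)\,\omega(t,s),\\
 \omega(t,s)=\min\big\{1,\ m(s)+e^{\mu(t-s)/4}m^*(t)\big\}.
\end{gathered}
\end{equation}
In particular, $\|\bar\cc'\|_\fM\ls\mu\min\{1,m+m^*\}$. Define
\[
 R_0=(m\DD)^*+m^*\DD^*+\lambda^{-1/2}\nu^*,\qquad R=R_0+(m+m^*)(\DD+\DD^*)+\lambda^{-1/2}\nu,
\]
and $\alpha=\lambda^{1/2}A$. By \eqref{m},
\begin{equation}\label{R}
 R_0(0)=0,\qquad R_0'\le\mu R,\qquad\alpha R=O_1 .
\end{equation}
Let $X$ be $H^1(\Omega)$ or $H^{1/2}(\T)$, and let $\|g\|_X\ls\DD$. By \eqref{LP} and \eqref{omega},
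\[
 \|P_j(\cc g)(s)-\bar\cc(t)P_jg(s)\|_X\ls\omega(t,s)\DD(s).
\]
The commutator $C_\cc g=Q(\cc g)-\bar\cc\,Qg$ has the derivative $\mu(P_j(\cc g)-\bar\cc P_jg-C_\cc g)-\bar\cc'Qg$. Hence
\begin{equation}\label{comm}
 \|C_\cc g\|_X\ls R_0,\qquad\|(C_\cc g)'\|_X+\|\bar\cc'Qg\|_X\ls\mu R .
\end{equation}

\medskip\noindent\emph{Step 2: The averaged fluid equation.}
Let $\tilde P$ be a smooth cut-off to the frequencies $\lambda/4\le|k|\le4\lambda$ with $\tilde PP_j=P_j$. We split the averaged velocity by setting
\[
 \beta=Qb,\qquad\zeta=Qw\in\WW,\qquad\ell=\tilde P\EE(\bar K\beta),\qquad\tilde v=\zeta+\ell\in V .
\]
Since $\|\beta\|\le A$ and $\|\beta'\|\le2\mu A$, Lemmas \ref{lem:mult} and \ref{lem:ext} give
\begin{equation}\label{ell}
 \|\ell\|_{H^1}+\lambda\|\ell\|+\lambda^{-1}\|\ell'\|\ls\alpha,\qquad\|\zeta\|+\|\ell\|\ls\min\{N,\lambda^{-1}\DD^*\}.
\end{equation}
We have $Qv=\tilde v+\tilde P\EE(C_Kb)$ and $Q(Mv)=\bar MQv+C_Mv$. By \eqref{comm},
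\begin{equation}\label{Qv}
 \|Qv-\tilde v\|_{H^1}\ls R_0,\qquad\|(Q(Mv))'-\bar M\tilde v'\|_{H^1}\ls\mu R .
\end{equation}
Likewise $\beta$ is the trace of $Q(K^{-1}v)$, so that
\begin{equation}\label{beta}
 \lambda^{1/2}\|\beta\|\ls U:=\|\tilde v\|_{H^1}+R_0 .
\end{equation}

Put $\LL(\psi)=((Q(Mv))',\psi)+\langle Qf,\psi\rangle$ for $\psi\in V$. Averaging \eqref{fluid} gives
\begin{equation}\label{Lzeta}
 \LL(\zeta)=\rho\,(M(0)v_0,P_j\zeta).
\end{equation}
Now let $\psi\in V$ have only frequencies $|k|\ge\lambda/4$. Then $\lambda\|\psi\|\ls\|\psi\|_{H^1}$ and $|(g,\psi)|\ls\lambda^{-1}\|g\|_{H^1}\|\psi\|$. We treat the viscous term by \eqref{LP}, \eqref{omega} and the identity $\fa_F(v,\tau_{-y}\psi)=\fa_{\tau_yF}(\tau_yv,\psi)$. Together with \eqref{f2} and \eqref{Qv}, this gives
\begin{equation}\label{Lpsi}
 \big|\LL(\psi)-(\bar M\tilde v',\psi)-\bar\fa(\tilde v,\psi)\big|\ls R_0\|\psi\|_{H^1}+\lambda R\|\psi\| .
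\end{equation}

\medskip\noindent\emph{Step 3: The averaged plate equation.}
We have $(P_j\bar\eta)'=\beta$. Averaging \eqref{plate} shows that $\beta'+\Delta^2P_j\bar\eta$ is the orthogonal projection onto $\PP$ of
\begin{equation}\label{Xi}
 \Xi=QG-(Q(K^T\Pi))'+\iota,\qquad\|\iota\|\ls\rho\,(a_j+\lambda^{-1/2}N).
\end{equation}
Here $\iota=\rho P_j(\eta_1+K(0)^T\Pi_0)+e^{-\mu t}\Delta^2P_j\eta_0$, with $\Pi_0$ formed from the data. For $E_j=\frac12\|\beta\|^2+\frac12\|\Delta P_j\bar\eta\|^2$ we get $E_j'=(\Xi,\beta)$. We claim that
\begin{equation}\label{Ej}
 E_j'+\LL(\ell)=O_1 .
\end{equation}
The identity $\mu K(t)=\rho(t)K(0)+\int_0^t\rho(t-s)(\mu K+K')(s)\,ds$ gives
\[
 (Q(K^T\Pi))'-Q(K'^T\Pi)=P_j\Big(\int_0^t\rho(t-s)(\mu K+K')(s)^T[\Pi]\,ds+\rho(t)K(0)^T\Pi(t)\Big),
\]
where $[\Pi]=\Pi(t)-\Pi(s)$. The same formula holds with $Id$ in place of $K$. Since $P_j$ annihilates constants, $\LL(\ell)=((Q\Pi)'+Q\sigma,\bar K\beta)$. The terms with the factor $\rho(t)$, including $(\iota,\beta)$, are $\ls\rho\,(a_j+\lambda^{-1/2}N)A=O_1$. By \eqref{moser}, the term with $W'$ is $\ls\lambda^{-1/2}\DD^*A=O_1$. Therefore
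\[
 E_j'+\LL(\ell)=O_1-\int_0^t\rho(t-s)\Big(\big\langle\mu[\Pi]+\sigma(s),g\big\rangle+\big\langle K'(s)^T[\Pi],P_j\beta(t)\big\rangle\Big)\,ds,
\]
with $g=K(s)P_j\beta(t)-P_j(\bar K\beta)(t)$. By \eqref{LP}, $g$ is an integral of the functions $(K(s)-\tau_y\bar K(t))\,\tau_y\beta(t)$. So \eqref{omega} gives $|g|_j\ls\omega(t,s)A$. From this, \eqref{sigma} and Lemma \ref{lem:Kt} we obtain
\begin{align*}
 |\langle\mu[\Pi]+\sigma(s),g\rangle|&\ls A\,\omega(t,s)\big(\lambda^{3/2}\|[\Pi]\|_{H^{1/2}}+\lambda^{1/2}\DD(s)\big)+A\,\nu(s),\\
 |\langle K'(s)^T[\Pi],P_j\beta\rangle|&\ls A\,\lambda\,m(s)\|[\Pi]\|_\fB\ls A\,m(s)\big(\lambda^{3/2}\|[\Pi]\|_{H^{1/2}}+\lambda^{1/2}\DD_{s,t}\big).
\end{align*}
By Lemma \ref{lem:incr}, with $h=t-s$, the sum of these terms is
\[
 \ls A\,\nu(s)+A\,e^{\mu h/2}\big(m(s)+m^*(t)\big)\big(\lambda^{1/2}\DD_{s,t}+\lambda^{1/6}\DD_{s,t}^{5/3}\big).
\]
Integrate in $t$ for fixed $h$, using H\"older's inequality with the exponents $(2,2)$ and $(6,6/5)$. By \eqref{m} the result is
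\[
 \ls A\|\nu\|_{L^1}+A\,e^{\mu h/2}\tilde A\,(\delta+\delta^{5/3})\ls e^{\mu h/2}A\gamma .
\]
Integration against $\rho(h)\,dh$ proves \eqref{Ej}.

\medskip\noindent\emph{Step 4: The weighted energy estimate.}
With a large constant $\Lambda\ge1$, fixed below, set
\[
 S=\mu(\bar M\zeta,\zeta)+R_0^2,\qquad\theta=\min\{1,\Lambda\alpha S^{-1/2}\},\qquad\psi=\theta\zeta+\ell=\theta\tilde v+(1-\theta)\ell .
\]
The weight $\theta$ has two properties. First,
\begin{equation}\label{th1}
 \theta\big(\lambda\|\zeta\|+R_0\big)\ls\Lambda\alpha .
\end{equation}
Second, \eqref{ell} gives $S^{1/2}\le C(U+\alpha)$. Let $\Lambda\ge2C$. Where $\theta<1$ we have $\alpha=\theta S^{1/2}/\Lambda$, and hence $S^{1/2}\le2CU$. It follows that, at all times,
\begin{equation}\label{th2}
 (1-\theta)\,\alpha\,\big(U+\alpha+\lambda\|\zeta\|\big)\ls\Lambda^{-1}\theta U^2 .
\end{equation}
In the rest of this step, only the constants hidden in $O_1$ may depend on $\Lambda$.

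By \eqref{Lzeta} and \eqref{th1}, $\theta\LL(\zeta)=O_1$. By \eqref{R}, \eqref{ell} and \eqref{th1}, the terms $\lambda R\|\psi\|$, $R_0\|\ell\|_{H^1}$ and $\theta R_0^2$ are $O_1$ too. Moreover,
\[
 \bar\fa(\tilde v,\psi)\ge c\,\theta\|\tilde v\|_{H^1}^2-C(1-\theta)\alpha U .
\]
Thus \eqref{Ej}, \eqref{Lpsi}, \eqref{th2} and Young's inequality give
\begin{equation}\label{almost}
 E_j'+(\bar M\tilde v',\psi)+(c-C\Lambda^{-1})\,\theta U^2\le O_1 .
\end{equation}
With $Z=(\bar M\zeta,\ell)+\frac12(\bar M\ell,\ell)$ we compute
\begin{align*}
 (\bar M\tilde v',\psi)&=\tfrac\theta2(\bar M\zeta,\zeta)'+Z'-(1-\theta)(\bar M\ell',\zeta)\\
 &\quad-\Big(\tfrac\theta2(\bar M'\zeta,\zeta)+(\bar M'\zeta,\ell)+\tfrac12(\bar M'\ell,\ell)\Big).
\end{align*}
By \eqref{ell} and \eqref{th1}, the last bracket is at most
\[
 C\mu(m+m^*)\big(\|\zeta\|+\|\ell\|\big)\big(\theta\|\zeta\|+\|\ell\|\big)\ls\Lambda\alpha R=O_1
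\]
in absolute value. The term with $\ell'$ is $\ls(1-\theta)\alpha\lambda\|\zeta\|$, which is covered by \eqref{th2}. Finally, let $\Gamma(S)=\int_0^S\min\{1,\Lambda\alpha s^{-1/2}\}\,ds\ge0$. By \eqref{R},
\[
 \tfrac\theta2(\bar M\zeta,\zeta)'=\frac{\theta}{2\mu}\big(S'-2R_0R_0'\big)\ge\frac{1}{2\mu}\frac{d}{dt}\Gamma(S)-\Lambda\alpha R .
\]
We now fix $\Lambda$ large. Then \eqref{almost} becomes
\[
 \frac d{dt}\Big(E_j+Z+\frac{\Gamma(S)}{2\mu}\Big)+c\,\theta U^2\le O_1 .
\]
At $t=0$ we have $Z=S=0$ and $E_j\ls a_j^2$. By \eqref{ell}, $|Z|\ls\lambda^{-1/2}NA\le A\gamma$ at all times. By \eqref{beta}, $\lambda^{1/2}\|\beta\|\le\alpha$ and \eqref{th2},
\[
 \lambda\|\beta\|^2\ls\theta U^2+(1-\theta)\alpha^2\ls\theta U^2 .
\]
Integrating in time, we conclude that
\begin{equation}\label{averaged}
 \sup_IE_j+\lambda\int_I\|\beta\|^2\,dt\ls\gamma^2+A\gamma .
\end{equation}

\medskip\noindent\emph{Step 5: Removing the average.}
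We first check that
\begin{equation}\label{Xibound}
 \mu^{-1}\big(\|\Xi\|_{L^\infty(I;L^2)}+\lambda^{1/2}\|\Xi\|_{L^2(I;L^2)}\big)\ls\gamma .
\end{equation}
Note that $\|\rho\|_{L^p}\le\mu^{1-1/p}$, which settles the term $\iota$ in \eqref{Xi}. For $QG$ use \eqref{PG} and Young's convolution inequality, with $q\in L^4$, $\DD_0\in L^2$ and $\nu\in L^1$. This gives
\begin{align*}
 \mu^{-1}\|QG\|_{L^\infty(I;L^2)}&\ls\lambda\mu^{-3/4}N+\lambda^{1/2}\mu^{-1/2}N+\|\nu\|_{L^1},\\
 \mu^{-1}\|QG\|_{L^2(I;L^2)}&\ls\lambda^{-1}\big(N+\|\nu\|_{L^1}\big).
\end{align*}
For $\mu^{-1}(Q(K^T\Pi))'=(P_j-Q)(K^T\Pi)$ use $\|P_j(K^T\Pi)\|\ls\min\{\lambda^{-1/2}N,\lambda^{-1}q\}$. This proves \eqref{Xibound}.

Testing the averaged plate equation with $P_j\bar\eta$ gives
\[
 \int_I\|\Delta P_j\bar\eta\|^2\,dt\ls\int_I\|\beta\|^2+\mu^{-2}\|\Xi\|^2\,dt+\mu^{-1}\sup_IE_j .
\]
Since $P_j\eta=P_j\bar\eta+\beta/\mu$ and $P_jb=\beta+\beta'/\mu$, the same equation gives
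\[
 z_j\ls\|\beta\|+\|\Delta P_j\bar\eta\|+\mu^{-1}\|\Xi\| .
\]
Combining these with \eqref{averaged} and \eqref{Xibound}, we get $A^2\ls\gamma^2+A\gamma$. This is \eqref{goal}.

\medskip\noindent\emph{Step 6: Summation.}
Put $\nu_0=0$ and recall that $A_0\ls N$. Then for all $j\ge0$
\[
 A_j\le C\big(a_j+\lambda_j^{-1/2}N+\|\nu_j\|_{L^1(I)}+\delta\lambda_j^{-1/6}\big)+C\delta\sum_k2^{-|j-k|/6}A_k .
\]
Choose $\delta_0$ so that the operator in the last term has norm at most $\frac12$ on $\ell^1$ and on $\ell^\infty$. The sequence $(A_k)$ is bounded, so we may iterate the inequality, and the remainder tends to zero. By Lemmas \ref{lem:forces} and \ref{lem:hidden}, $\sum_j\|\nu_j\|_{L^1}\ls\delta^2$ and $\delta\ls N$. Hence $\sum_jA_j\ls a+N$. Inserting this and summing the inequality over $j\ge i$ gives the second estimate.
\end{proof}

\end{document}
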